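\documentclass[english]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\setlist[enumerate]{label=(\alph*)}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\title[A Short Proof of an Averaging Principle]{Averaging in Stochastic Models of Neural Plasticity:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Markovian models of synaptic plasticity of Robert and Vignoud, a slow synaptic weight is driven by fast neuronal processes, through updates whose rates and sizes are both unbounded. Their main theorem is an averaging principle: the slow variables are tight up to a possible blow-up time, and their limiting points solve an averaged differential equation.

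We give a short, self-contained proof. One polynomial Lyapunov function provides all the moment estimates, and the limit is identified by observing the fast process at a uniformly distributed time. No comparison process and no estimate on shot-noise processes is needed.

The original statement refers to the unique invariant distribution of the fast process. We show by an example that its other assumptions do not imply this uniqueness. The theorem is therefore proved in a form that does not require uniqueness, and that is the original statement whenever uniqueness holds. We also prove uniqueness for a class of models containing the all-to-all pair-based and calcium-based examples.
\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}

Robert and Vignoud~\cite{RVmodel} describe a plastic synapse between two neurons by a Markov process. In~\cite{RVscaling} they speed up its neuronal components by a factor $1/\eps$. Theorem~1 of~\cite{RVscaling} states that, as $\eps$ goes to $0$, the synaptic weight feels these components only through their equilibrium distribution. The subject of this paper is the proof of that theorem.

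A small example shows both the difficulty and the way around it. Freeze the weight at $w\ge 0$, and let the membrane potential $X$ and a chemical trace $Z$ follow
\[
\begin{cases}
\diff X(t)=-X(t)\diff t+w\,\cN_\lambda(\diff t),\\
\diff Z(t)=-\gamma Z(t)\diff t+\cN_{\beta,X}(\diff t).
\end{cases}
\]
The presynaptic spikes $\cN_\lambda$ have rate $\lambda$, and the postsynaptic spikes $\cN_{\beta,X}$ have rate $\beta(X)=X\ge0$. Suppose that, once time is sped up, a slow variable gains $\eps Z$ at each postsynaptic spike. Its drift is $XZ$, and the bracket of its martingale part grows at rate $\eps XZ^2$. Neither is bounded, but fourth moments control both.

Up to terms of degree at most three, the generator maps $x^4$ to $-4x^4$ and $z^4$ to $-4\gamma z^4+4xz^3$. By Young's inequality, $Cx^4+z^4$ is thus a Lyapunov function if $C$ is large. The computation uses nothing about $w$ except a bound, so it remains valid for a weight that is random and varies with time. Finally, no a priori bound on the weight has to be proved for small $\eps$, because it can be read from the averaged equation afterwards.

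\subsection{Proofs of Averaging Principles in the Literature}

A general method for such problems is due to Kurtz~\cite{Kurtz}. One takes a joint limit of the slow process and of the occupation measure of the fast process, and one shows that the limiting measure annihilates the fast generator. Compactness and integrability conditions have to be checked for each model. See Genadot and Thieullen~\cite{GT} and Helson~\cite{Helson} for averaging results in other neuronal models.

The only earlier proof of Theorem~1 of~\cite{RVscaling} that we know is in the companion paper~\cite{RVproof}, where it occupies three sections and three appendices. It relies on
\begin{enumerate}
\item monotonicity properties and a coupling with an auxiliary system;
\item estimates for interacting shot-noise processes;
\item limit theorems for unbounded functionals of the occupation measure of a truncated process;
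\item a Harris ergodicity argument for the fast process.
\end{enumerate}

\subsection{Contributions}

The model and the theorem are stated in Section~\ref{sec:model}, and the proof is in Sections~\ref{sec:fast} and~\ref{sec:proof}. Step~(a) disappears. Step~(b) is replaced by the computation above, and step~(c) by the continuous mapping theorem. Step~(d) is not needed. We use no result of~\cite{RVmodel,RVproof,RVscaling}. The only tools are stochastic calculus for Poisson processes, basic facts on weak convergence, and Aldous' tightness criterion.

One clause of the original theorem cannot be proved. It calls $\Pi_w$ \emph{the unique} invariant distribution of the fast process, and~\cite{RVproof} claims that uniqueness follows from the conditions on the coefficients. Section~\ref{sec:unique} gives a counterexample, together with a sufficient condition for uniqueness. Theorem~\ref{th:main} covers the cases with and without uniqueness.

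The ingredients are classical, and our contribution is to show that they suffice. The general scheme is that of~\cite{Kurtz}, with a random time in place of a random measure, as in the Krylov--Bogoliubov construction of invariant distributions. A truncation of the weight is already used in~\cite{RVproof}. Drift inequalities are used as in Meyn and Tweedie~\cite{MT}. The expansion of the resolvent in Proposition~\ref{prop:inv} comes from the theory of piecewise deterministic processes; see Davis~\cite{Davis} and Costa and Dufour~\cite{CD}. It takes the place of Echeverr\'ia's theorem~\cite[Theorem~4.9.17]{EK}; see also~\cite{DGM}. Averaging against a set of invariant measures appears, for differential equations, in Artstein and Vigodner~\cite{AV}.

\section{The Scaled Model}\label{sec:model}

\subsection{Definitions and Assumptions}

The fast variable is $y=(x,z)\in\cY=\R\times\R_+^\ell$, and the slow variable is $\xi=(\omega_p,\omega_d,w)\in\R_+^2\times K_W$, where $K_W$ is an interval. We write $\|z\|=|z_1|+\cdots+|z_\ell|$, $\gamma\odot z=(\gamma_iz_i)$, and $\pi(f)=\int f\diff\pi$. The index $a$ always ranges over $\{p,d\}$. The constants $\lambda$ and $\alpha$ are positive.

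Let $\cN_{\lambda/\eps}$ be a Poisson process with rate $\lambda/\eps$, let $\mathcal P$ be an independent Poisson process on $\R_+^2$ with rate $1$, and put
\[
\cN_{\beta/\eps,X}(\diff t)=\mathcal P\big((0,\beta(X(t-))/\eps]\times\diff t\big).
\]
The processes $Y_\eps=(X_\eps,Z_\eps)$ and $\Xi_\eps=(\Omega_{\eps,p},\Omega_{\eps,d},W_\eps)$ start from fixed states $y_0$ and $\xi_0=(\omega_{0,p},\omega_{0,d},w_0)$ and solve
\begin{equation}\label{eq:sde}
\left\{
\begin{aligned}
\diff X_\eps(t)&=-\eps^{-1}X_\eps(t)\diff t+W_\eps(t)\cN_{\lambda/\eps}(\diff t)-g(X_\eps(t-))\cN_{\beta/\eps,X_\eps}(\diff t),\\
\diff Z_\eps(t)&=\eps^{-1}(k_0-\gamma\odot Z_\eps(t))\diff t\\
&\qquad+k_1(Z_\eps(t-))\cN_{\lambda/\eps}(\diff t)+k_2(Z_\eps(t-))\cN_{\beta/\eps,X_\eps}(\diff t),\\
\diff\Omega_{\eps,a}(t)&=\big(n_{a,0}(Z_\eps(t))-\alpha\Omega_{\eps,a}(t)\big)\diff t\\
&\qquad+\eps n_{a,1}(Z_\eps(t-))\cN_{\lambda/\eps}(\diff t)+\eps n_{a,2}(Z_\eps(t-))\cN_{\beta/\eps,X_\eps}(\diff t),\\
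\diff W_\eps(t)&=M(\Xi_\eps(t))\diff t.
\end{aligned}
\right.
\end{equation}

The \emph{fast process} $(X^w(t),Z^w(t))$ is given by the first two equations, with $\eps=1$ and with the weight frozen at $w$. We denote its semigroup by $(P^w_t)$ and the set of its invariant distributions by $\cI_w$. Between spikes it follows the flow $(\phi_t)$ of the vector field $(-x,k_0-\gamma\odot z)$. Its generator, denoted $B_w^F$ in~\cite{RVscaling}, is
\[
B_wf=Df-qf+J_wf,
\]
where $D$ is the derivative along the flow, $q(y)=\lambda+\beta(x)$, and
\[
J_wf(y)=\lambda f(x+w,z+k_1(z))+\beta(x)f(x-g(x),z+k_2(z)).
\]
The hypotheses are those of~\cite{RVscaling}, with the same labels.

\medskip
\noindent{\bf Assumptions~A}
\begin{enumerate}
\item $\beta\ge0$ is continuous and vanishes on $(-\infty,-c_\beta]$, for some $c_\beta\ge0$.
\item $g$ is continuous and $0\le g(x)\le\max(c_g,x)$, for some $c_g\ge0$.
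\item For all c\`adl\`ag piecewise continuous inputs $h_1,h_2$ and every initial point in $K_W$, the equation $\dot w=M(h_1,h_2,w)$ has a unique continuous solution on $\R_+$ with values in $K_W$.
\end{enumerate}

\medskip
\noindent{\bf Assumptions~B}
\begin{enumerate}
\item $\beta(x)\le C_\beta(1+|x|)$.
\item $\gamma_*=\min_i\gamma_i>0$, $k_0\in\R_+^\ell$, and $k_1,k_2\in\mathcal C^1_b(\R_+^\ell,\R_+^\ell)$.
\item The functions $n_{a,j}$ are Borel and $0\le n_{a,j}(z)\le C_n(1+\|z\|)$. For $w\in K_W$ and $\pi\in\cI_w$, the map $y\mapsto(n_{a,0}(z),n_{a,1}(z),\beta(x)n_{a,2}(z))$ is continuous at $\pi$-almost every point.
\item $M(\xi)=M_p(\omega_p,w)-M_d(\omega_d,w)-\mu w$, where $M_a$ is continuous and nondecreasing in $\omega_a$, and $0\le M_a(\omega_a,w)\le C_M(1+\omega_a)$ for $w\in K_W$.
\end{enumerate}

\medskip
With $c=c_\beta+c_g$, the inequalities $\min(x-c_g,0)\le x-g(x)\le x$ give
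\begin{equation}\label{eq:reset}
|x-g(x)|\le\max(|x|,c)\quad\text{whenever }\beta(x)>0.
\end{equation}
Hence $\max(|X_\eps|,c)$ can increase only at presynaptic spikes. Between two of them the postsynaptic rate is therefore bounded, and spikes cannot accumulate. It follows that System~\eqref{eq:sde}, solved from one spike to the next with Assumption~A-c, has a unique solution on $\R_+$. The same is true of the fast process, and of the truncated system of Section~\ref{sec:fast}.

\subsection{The Averaging Principle}

Put
\[
F_a(y)=n_{a,0}(z)+\lambda n_{a,1}(z)+\beta(x)n_{a,2}(z).
\]

\begin{definition}[Averaged Paths]\label{def:path}
An averaged path on $[0,T]$ is an absolutely continuous function $\xi=(\omega_p,\omega_d,w)$ with values in $\R_+^2\times K_W$ such that $\xi(0)=\xi_0$ and, for almost every $t$,
\begin{equation}\label{eq:avg}
\dot\omega_a(t)=-\alpha\omega_a(t)+\pi_t(F_a),\quad a\in\{p,d\},\qquad \dot w(t)=M(\xi(t)),
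\end{equation}
for some $\pi_t\in\cI_{w(t)}$. With the convention $\inf\emptyset=+\infty$, let
\[
T_R=\inf\{t:\text{some averaged path on $[0,t]$ has }|w(t)|\ge R\},\qquad S_0=\sup_{R>|w_0|}T_R.
\]
\end{definition}

Let $\cD_T$ be the Skorohod space of c\`adl\`ag functions from $[0,T]$ to $\R^3$.

\begin{theorem}[Averaging Principle]\label{th:main}
Under Assumptions~A and~B, the set $\cI_w$ is nonempty for every $w\in K_W$, and $S_0>0$. If $K_W$ is bounded, then $S_0=+\infty$.

For every $T<S_0$, the family $\Xi_\eps$, $\eps\in(0,1)$, is tight in $\cD_T$, and each of its limiting points as $\eps$ goes to $0$ is almost surely an averaged path.

When $\cI_w=\{\Pi_w\}$ for all $w\in K_W$, an averaged path is continuously differentiable and satisfies, for all $t$ and $a\in\{p,d\}$,
\begin{equation}\label{eq:ode}
\left\{
\begin{aligned}
\dot\omega_a(t)&=-\alpha\omega_a(t)+\int_{\cY}\big[n_{a,0}(z)+\lambda n_{a,1}(z)+\beta(x)n_{a,2}(z)\big]\Pi_{w(t)}(\diff x,\diff z),\\
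\dot w(t)&=M(\omega_p(t),\omega_d(t),w(t)).
\end{aligned}
\right.
\end{equation}
\end{theorem}

\subsection*{Remarks}
\begin{enumerate}
\item {\sc The Original Statement.}\\
In~\cite{RVscaling}, both Assumption~B-c and Theorem~1 are phrased in terms of a single invariant distribution $\Pi_w$. In that situation our assumptions are exactly theirs, and Theorem~\ref{th:main} gives all their conclusions. This remains true if invariance is defined by $\pi(B_wf)=0$ for $f\in\mathcal C_b^1$, since the elements of $\cI_w$ have this property by Relation~\eqref{eq:dynkin} and Proposition~\ref{prop:mom} below.

\item {\sc The Time Horizon.}\\
The time $S_0$ is deterministic. If Relation~\eqref{eq:ode} has a unique maximal solution, $T_R$ is the time at which its weight reaches $\pm R$. Convergence then holds up to the blow-up time of this solution.

\item {\sc Polynomial Growth.}\\
The theorem also holds if $n_{a,j}(z)\le C_n(1+\|z\|)^m$ for an integer $m\ge1$. It suffices to replace, in the proofs, the degree $4$ by $r=2m+2$, and the exponents $3$, $3/4$ and $1/4$ by $r-1$, $1-1/r$ and $1/r$. The case $m=2$ is suggested in~\cite{RVscaling}.
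\end{enumerate}

\section{The Fast Process}\label{sec:fast}

Fix $R>|w_0|$ and $T>0$, and let $\theta(w)=\max(-R,\min(w,R))$. Since $\theta(w)$ lies between $w_0$ and $w$, the function $\theta$ maps $K_W$ into itself. The \emph{truncated system} $(Y^R_\eps,\Xi^R_\eps)$ is System~\eqref{eq:sde} with $\theta$ applied to the weight in the first equation, and only there. It coincides with the original system until a presynaptic spike occurs at which the weight is outside $[-R,R]$. Constants denoted by $C$ may depend on $R$ and $T$, but not on $\eps\in(0,1)$.

Let $f$ be continuous on $\cY$, with a continuous derivative $Df$ along the flow. Compensating the jumps of $f(Y_\eps^R)$ gives
\begin{equation}\label{eq:dynkin}
f(Y^R_\eps(t))=f(y_0)+\frac1\eps\int_0^tB_{\theta(W^R_\eps(s))}f(Y^R_\eps(s))\diff s+\cM^f_\eps(t),
\end{equation}
where $\cM^f_\eps$ is a local martingale. If $f$ is bounded, its predictable bracket is at most $4\|f\|_\infty^2\eps^{-1}\int_0^tq(Y^R_\eps(s))\diff s$. The same formula holds for the fast process.

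\subsection{A Lyapunov Function}

Let $V(y)=1+x^4+\|z\|^4$. By Assumptions~B-a and~B-c,
\begin{equation}\label{eq:growth}
q+F_a\le C\sqrt V\qquad\text{and}\qquad Q_a:=\lambda n_{a,1}^2+\beta n_{a,2}^2\le CV^{3/4}.
\end{equation}

\begin{proposition}[Moments]\label{prop:mom}
There is a constant $C$ such that $\E[V(Y^R_\eps(t))]\le C$ for all $t$ and $\eps$, and $\pi(V)\le C$ for all $\pi\in\cI_w$ with $|w|\le R$.
\end{proposition}

\begin{proof}
Let $|w|\le R$. By Relation~\eqref{eq:reset},
\[
B_w(x^4)\le-4x^4+\lambda\big((x+w)^4-x^4\big)+c^4\beta(x)\le-2x^4+C.
\]
The functions $k_i$ are bounded, so Young's inequality gives a constant $C_1>0$ with
\[
B_w(\|z\|^4)\le-4\gamma_*\|z\|^4+C(1+|x|)(1+\|z\|^3)\le-\gamma_*\|z\|^4+C_1(1+x^4).
\]
Hence $V_1=V+C_1x^4$ satisfies $B_wV_1\le\kappa(K-V_1)$, with $\kappa=\min(1,\gamma_*)$ and with the same constant $K>0$ for all $|w|\le R$.

By Relation~\eqref{eq:dynkin}, the process $e^{\kappa t/\eps}(V_1(Y^R_\eps(t))-K)$ is a local supermartingale. It is bounded below on bounded time intervals, so Fatou's lemma yields
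\[
\E[V_1(Y^R_\eps(t))]\le K+e^{-\kappa t/\eps}V_1(y_0).
\]
In the same way, $P^w_tV_1\le K+e^{-\kappa t}V_1$. For $\pi\in\cI_w$ and $m>0$, it follows that
\[
\pi(V_1\wedge m)=\pi P_t^w(V_1\wedge m)\le\pi\big((K+e^{-\kappa t}V_1)\wedge m\big).
\]
Letting $t$, and then $m$, go to infinity gives $\pi(V_1)\le K$.
\end{proof}

\subsection{Invariant Distributions}

We now choose test functions for which $\pi(B_wf)=0$ gives invariance directly. Define a kernel $G$, which does not depend on $w$, by
\[
Gh(y)=\int_0^\infty e^{-\Lambda_y(t)}h(\phi_t(y))\diff t,\qquad\Lambda_y(t)=\int_0^t\big(1+q(\phi_s(y))\big)\diff s.
\]
If $h$ is bounded and continuous, so is $Gh$. Differentiating the identity
\[
Gh(\phi_t(y))=e^{\Lambda_y(t)}\int_t^\infty e^{-\Lambda_y(s)}h(\phi_s(y))\diff s
\]
gives $DGh=(1+q)Gh-h$. Thus Relation~\eqref{eq:dynkin} applies to $f=Gh$, and
\begin{equation}\label{eq:BG}
B_wGh=Gh+J_wGh-h.
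\end{equation}
This function is continuous in $(w,y)$ and bounded in absolute value by $C\|h\|_\infty\sqrt V$. Let $\cH$ be a countable, uniformly dense subset of the continuous functions with compact support on $\cY$.

\begin{proposition}[Invariance]\label{prop:inv}
A probability distribution $\pi$ with $\pi(V)<\infty$ belongs to $\cI_w$ if and only if $\pi(B_wGh)=0$ for all $h\in\cH$.
\end{proposition}

\begin{proof}
By Relation~\eqref{eq:BG}, the condition is the equality of finite measures
\begin{equation}\label{eq:fix}
\pi=\pi G+\pi J_wG.
\end{equation}
Consider the Markov kernel $U=\int_0^\infty e^{-t}P^w_t\diff t$. Splitting according to the number of spikes before time $t$, which is finite, we get
\[
U=\sum_{n\ge0}G(J_wG)^n=G+UJ_wG.
\]
If $\pi$ is invariant, then $\pi U=\pi$, and Relation~\eqref{eq:fix} follows.

Conversely, iterating Relation~\eqref{eq:fix} gives $\pi\ge\pi U$. Both measures have mass $1$, so $\pi=\pi U$. For bounded Borel $h$, the function $u(t)=\pi P^w_th$ then satisfies $u(t)=\pi UP_t^wh=e^t\int_t^\infty e^{-s}u(s)\diff s$. It is therefore differentiable, with $u'=u-u=0$, and $\pi$ is invariant.
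\end{proof}

\section{Proof of the Averaging Principle}\label{sec:proof}

\subsection{The Truncated System}

\begin{proposition}[Tightness]\label{prop:tight}
The family $\Xi^R_\eps$, $\eps\in(0,1)$, is tight in $\cD_T$, and $\E[\sup_{t\le T}|\Xi^R_\eps(t)|^2]\le C$. Its limiting points as $\eps$ goes to $0$ are continuous.
\end{proposition}

\begin{proof}
We use Aldous' criterion~\cite[Theorem~1]{Aldous}; see also~\cite[Theorem~VI.4.5]{JS}. A family of adapted c\`adl\`ag processes is tight in $\cD_T$ if their uniform norms are tight and if their increments between stopping times $\tau\le\tau'\le(\tau+\delta)\wedge T$ tend to $0$ in probability as $\delta\to0$, uniformly over the family and the stopping times.

Let $b(\xi,y)=(F_p(y)-\alpha\omega_p,F_d(y)-\alpha\omega_d,M(\xi))$. Compensating the jumps gives
\begin{equation}\label{eq:slow}
\Xi^R_\eps(t)=\xi_0+\int_0^tb(\Xi^R_\eps(s),Y^R_\eps(s))\diff s+\cM_\eps(t),
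\end{equation}
where $\cM_\eps=(\cM_{\eps,p},\cM_{\eps,d},0)$ and $\cM_{\eps,a}$ is a local martingale with predictable bracket $\eps\int_0^tQ_a(Y^R_\eps(s))\diff s$. By Relation~\eqref{eq:growth}, Proposition~\ref{prop:mom} and Doob's inequality,
\begin{equation}\label{eq:doob}
\E\Big[\sup_{t\le T}|\cM_\eps(t)|^2\Big]\le C\eps.
\end{equation}
Since $|b(\xi,y)|\le C(|\xi|+\sqrt{V(y)})$, Gronwall's lemma gives the bound on the supremum of $|\Xi^R_\eps|$. For stopping times as above, H\"older's inequality then yields
\begin{align*}
\E\big[|\Xi^R_\eps(\tau')-\Xi^R_\eps(\tau)|^2\big]
&\le2\delta\,\E\int_0^T|b(\Xi^R_\eps,Y^R_\eps)|^2\diff s+C\delta^{1/4}\Big(\E\int_0^TV(Y^R_\eps)\diff s\Big)^{3/4}\\
&\le C(\delta+\delta^{1/4}),
\end{align*}
which proves tightness. The last assertion follows from Relation~\eqref{eq:doob}, because $\Xi^R_\eps-\cM_\eps$ is continuous.
\end{proof}

\begin{proposition}[Limiting Points]\label{prop:limit}
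Let $\xi=(\omega_p,\omega_d,w)$ be a limiting point of $\Xi^R_\eps$ as $\eps$ goes to $0$. Almost surely, $\xi$ satisfies the conditions of Definition~\ref{def:path} with $\cI_{\theta(w(t))}$ in place of $\cI_{w(t)}$.
\end{proposition}

\begin{proof}
Let $\sigma$ be uniform on $[0,T]$ and independent of the Poisson processes. By Propositions~\ref{prop:mom} and~\ref{prop:tight}, along a further subsequence, $(\Xi^R_\eps,\sigma,Y^R_\eps(\sigma))$ converges in distribution to a triple $(\xi,\sigma,Y)$. In the limit, $\sigma$ is still independent of $\xi$, and $\E[V(Y)]<\infty$. Let $\pi_s$ be the conditional distribution of $Y$ given the whole path $\xi$ and given $\sigma=s$. It is a measurable function of $(\xi,s)$, and almost surely $\int_0^T\pi_s(V)\diff s<\infty$.

Let $t\le T$ and let $\Phi$ be bounded and continuous on $\cD_T$. Let $H$ be a Borel function on $\R\times\cY$, almost surely continuous at $(w(\sigma),Y)$, with $|H(v,y)|\le C\sqrt{V(y)}$. Then
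\begin{equation}\label{eq:key}
\E\Big[\Phi(\Xi^R_\eps)\int_0^tH(W^R_\eps(s),Y^R_\eps(s))\diff s\Big]\longrightarrow\E\Big[\Phi(\xi)\int_0^t\pi_s\big(H(w(s),\cdot)\big)\diff s\Big].
\end{equation}
Indeed, the left-hand side is the expectation of
\[
T\,\Phi(\Xi^R_\eps)\ind{\sigma\le t}H(W^R_\eps(\sigma),Y^R_\eps(\sigma)).
\]
Since $\xi$ is continuous and $\P(\sigma=t)=0$, this variable converges in distribution to $T\,\Phi(\xi)\ind{\sigma\le t}H(w(\sigma),Y)$ by the continuous mapping theorem. It is bounded in $L^2$ by Proposition~\ref{prop:mom}, so its expectation converges as well.

\smallskip
\noindent\emph{The distributions $\pi_s$ are invariant.}
Take $H(v,y)=B_{\theta(v)}Gh(y)$ with $h\in\cH$. Relation~\eqref{eq:dynkin} for $f=Gh$, multiplied by $\eps$, shows that the integral on the left of~\eqref{eq:key} is $O(\sqrt\eps)$ in $L^2$. So the right-hand side vanishes for every $\Phi$. The integral that it contains is a function of $\xi$, hence
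\[
\int_0^t\pi_s\big(B_{\theta(w(s))}Gh\big)\diff s=0\quad\text{almost surely.}
\]
This holds simultaneously for all rational $t$ and all $h\in\cH$. By Proposition~\ref{prop:inv}, almost surely, $\pi_s\in\cI_{\theta(w(s))}$ for almost every $s$.

\smallskip
\noindent\emph{The equation for $w$.}
By Skorohod's representation theorem, $\xi$ is almost surely a uniform limit of paths in $\R_+^2\times K_W$ satisfying $w(t)=w_0+\int_0^tM(\xi(s))\diff s$. This relation passes to the limit as long as $w$ stays in $K_W$, which is always the case if $K_W$ is closed. In general, until it leaves $K_W$, $w$ agrees with the solution given by Assumption~A-c for the inputs $(\omega_p,\omega_d)$. That solution is continuous and remains in $K_W$, so $w$ cannot reach an endpoint excluded from $K_W$.

\smallskip
\noindent\emph{The equation for $\omega_a$.}
By the two previous steps and Assumption~B-c, $F_a$ is almost surely continuous at $Y$. We may therefore take $H(v,y)=F_a(y)$. By Relation~\eqref{eq:slow}, the integral on the left of~\eqref{eq:key} is then $L_t(\Xi^R_\eps)-\cM_{\eps,a}(t)$, where
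\[
L_t(\xi)=\omega_a(t)-\omega_{0,a}+\alpha\int_0^t\omega_a(s)\diff s.
\]
By Proposition~\ref{prop:tight} and Relation~\eqref{eq:doob}, the left-hand side of~\eqref{eq:key} also converges to $\E[\Phi(\xi)L_t(\xi)]$. As $\Phi$ is arbitrary, $L_t(\xi)=\int_0^t\pi_s(F_a)\diff s$ almost surely, for all rational $t$ and then for all $t$ by continuity.
\end{proof}

\subsection{Removing the Truncation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The set $\cI_w$ does not depend on $M$ or on the $n_{a,j}$. Proposition~\ref{prop:limit}, applied with $w_0=w$, $M=0$ and $n_{a,j}=0$, shows that it is nonempty.

\smallskip
\noindent\emph{The time $S_0$.}
Let $R>|w_0|$. Along an averaged path, until $|w|$ reaches $R$, we have $\pi_t(F_a)\le C$ by Proposition~\ref{prop:mom}. Hence $\omega_a(t)\le\omega_{0,a}+Ct$ and $|\dot w(t)|\le C(1+t)$, with constants that do not depend on the path. Thus $S_0\ge T_R>0$. If $K_W$ is bounded, then $T_R=+\infty$ for large $R$.

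\smallskip
\noindent\emph{Limiting points.}
Let $T<S_0$, and choose $R$ with $T<T_R$. By Proposition~\ref{prop:limit}, a limiting point of $\Xi^R_\eps$ is an averaged path until $|w|$ reaches $R$. By the definition of $T_R$, this does not happen on $[0,T]$. Proposition~\ref{prop:tight} and the portmanteau theorem give
\begin{equation}\label{eq:exit}
\lim_{\eps\to0}\P\Big(\sup_{t\le T}|W^R_\eps(t)|\ge R\Big)=0.
\end{equation}
Outside this event, $\Xi_\eps=\Xi^R_\eps$ on $[0,T]$. So $\Xi_\eps$ is tight along every sequence $\eps\to0$, and its limiting points are averaged paths.

\smallskip
\noindent\emph{Tightness of the whole family.}
Let $W^*_\eps(t)=\sup_{s\le t\wedge T}|W_\eps(s)|$. By Proposition~\ref{prop:tight}, it is enough to show that the variables $W^*_\eps(T)$ are tight. By Relation~\eqref{eq:exit}, it is enough to do so for $\eps\ge\eps_0$, for each $\eps_0>0$. Let $t_1<t_2<\cdots$ be the points of $\cN_{\lambda/\eps}$, and let $t_0=0$. For any $R>|w_0|$, on the event $\{W^*_\eps(t_n)\le R\}$ the weights $W_\eps$ and $W^R_\eps$ agree up to time $t_{n+1}\wedge T$. Therefore
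\[
\P\big(W^*_\eps(t_{n+1})>R'\big)\le\P\big(W^*_\eps(t_n)>R\big)+C_R/R'^2,
\]
where $C_R$ is the constant of Proposition~\ref{prop:tight}. By induction, the variables $W^*_\eps(t_n)$, $\eps\in(0,1)$, are tight for each $n$. It remains to note that $\P(t_n\le T)\le\lambda T/(n\eps_0)$ for $\eps\ge\eps_0$.

\smallskip
\noindent\emph{The case $\cI_w=\{\Pi_w\}$.}
Let $w_n\to w$ in $K_W$. By Proposition~\ref{prop:mom}, the sequence $(\Pi_{w_n})$ is tight and $\sqrt V$ is uniformly integrable with respect to it. The relations $\Pi_{w_n}(B_{w_n}Gh)=0$ pass to the limit, so that $\Pi_w$ is its only limiting point by Proposition~\ref{prop:inv}. With Assumption~B-c, we get $\Pi_{w_n}(F_a)\to\Pi_w(F_a)$. The right-hand sides of Relation~\eqref{eq:ode} are thus continuous in $t$, and the equations hold at every $t$.
\end{proof}

\section{Uniqueness of the Invariant Distribution}\label{sec:unique}

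This section is not used in the proof of Theorem~\ref{th:main}. Assumptions~A and~B remain in force.

\subsection{A Sufficient Condition}

The next result applies, for every $w$, when $k_1$ and $k_2$ are constant and $g=0$. This is the setting of the all-to-all pair-based model and of the calcium-based model, in Sections~3.1 and~4 of~\cite{RVscaling}.

\begin{proposition}\label{prop:unique}
Suppose that the maps $z\mapsto z+k_i(z)$, $i=1,2$, are $1$-Lipschitz for the norm $\|\cdot\|$. Then $\cI_w$ has a single element in each of the following cases:
\begin{enumerate}
\item $w\ne0$;
\item $w=0$ and $\beta(0)g(0)>0$;
\item $w=0$ and $|x-g(x)|\le|x|$ whenever $\beta(x)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the Markov process $(X^w(t))$ has at most one invariant distribution. In case~(c) this is clear, since $|X^w(t)|\le e^{-t}|X^w(0)|$.

Put $v=w$ in case~(a) and $v=-g(0)$ in case~(b), and let $I$ be the interval with endpoints $v/4$ and $v/2$. From any initial point, the following event has positive probability: the process decays to a small neighborhood of $0$, one spike takes it close to $v$, and it then crosses $I$ with no further spike. Hence every nonzero finite invariant measure charges every subset of $I$ of positive Lebesgue measure. In particular, two such measures cannot be mutually singular. But if $\nu\ne\nu'$ were invariant distributions, then $(\nu-\nu')^+$ and $(\nu-\nu')^-$ would be nonzero, invariant and mutually singular.

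Any $\pi,\pi'\in\cI_w$ thus have the same first marginal. Start two fast processes with distributions $\pi$ and $\pi'$, with the same initial potential and the same Poisson processes. They have the same potential and the same spikes at all times, and
\[
\|Z(t)-Z'(t)\|\le e^{-\gamma_*t}\|Z(0)-Z'(0)\|.
\]
Letting $t$ go to infinity gives $\pi(h)=\pi'(h)$ for every bounded Lipschitz $h$.
\end{proof}

\subsection{A Counterexample}

Assumptions~A and~B allow the jumps of $Z$ to push the process away from an invariant set, so that a second equilibrium appears outside this set. The mechanism is familiar from stochastic persistence; see for instance Bena\"im and Strickler~\cite{BS}. Let $\psi(u)=u/(1+|u|)$, and take
\[
\ell=2,\quad\lambda=4,\quad\gamma=k_0=k_2=(1,1),\quad k_1(z)=(2+\psi(z_1-z_2),\,2).
\]
Let $n_{p,0}(z)=|\psi(z_1-z_2)|$, let the other $n_{a,j}$ and $M$ be zero, and let $\omega_{0,p}=0$. Take any admissible $\beta$ and $g$. Assumptions~A and~B hold; in particular, all the functions in B-c are continuous.

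\begin{proposition}\label{prop:counter}
In this model, $\cI_w$ has at least two elements for every $w\in K_W$. Moreover, no choice of $\Pi_w\in\cI_w$ makes Relation~\eqref{eq:ode} valid for all initial states.
\end{proposition}

\begin{proof}
Take $w_0=w$. The difference $\Delta=Z_{\eps,1}-Z_{\eps,2}$ decays at rate $1/\eps$, and jumps from $u$ to $u+\psi(u)$ at rate $4/\eps$.

If $\Delta(0)=0$, then $\Delta$ and $\Omega_{\eps,p}$ are identically zero. By Theorem~\ref{th:main}, some $\pi\in\cI_w$ has $\pi(F_p)=0$.

If $\Delta(0)=1$, then $\Delta$ stays positive. On the set where $u=z_1-z_2>0$,
\[
B_w\Big(\frac1u\Big)=\frac1u-\frac{4}{u(u+2)}=\frac2{u+2}-\frac1u\le1-\frac1u.
\]
As in Proposition~\ref{prop:mom}, the process $e^{t/\eps}(1/\Delta(t)-1)$ is a supermartingale, so that $\E[1/\Delta(t)]\le1$. Since $\psi(u)=1/(1+1/u)$ for $u>0$, Jensen's inequality gives $\E[\psi(\Delta(t))]\ge1/2$. Thus, for every $\eps$,
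\[
0\le\Omega_{\eps,p}(t)\le t\qquad\text{and}\qquad\E[\Omega_{\eps,p}(t)]\ge\frac{1-e^{-\alpha t}}{2\alpha}.
\]
With positive probability, a limiting point $\omega_p$ is therefore not zero. By Theorem~\ref{th:main}, some $\pi'\in\cI_w$ has $\pi'(F_p)>0$. Relation~\eqref{eq:ode} would require $\Pi_w(F_p)=0$ for the first initial state and $\Pi_w(F_p)>0$ for the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous, \emph{Stopping times and tightness}, Ann. Probab. \textbf{6} (1978), 335--340.

\bibitem{AV}
Z.~Artstein and A.~Vigodner, \emph{Singularly perturbed ordinary differential equations with dynamic limits}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{126} (1996), 541--569.

\bibitem{BS}
M.~Bena\"im and E.~Strickler, \emph{Random switching between vector fields having a common zero}, Ann. Appl. Probab. \textbf{29} (2019), 326--375.

\bibitem{CD}
O.~L.~V. Costa and F.~Dufour, \emph{Stability and ergodicity of piecewise deterministic Markov processes}, SIAM J. Control Optim. \textbf{47} (2008), 1053--1077.

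\bibitem{Davis}
M.~H.~A. Davis, \emph{Markov Models and Optimization}, Chapman \& Hall, 1993.

\bibitem{DGM}
A.~Durmus, A.~Guillin and P.~Monmarch\'e, \emph{Piecewise deterministic Markov processes and their invariant measures}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{57} (2021). arXiv:1807.05421.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{GT}
A.~Genadot and M.~Thieullen, \emph{Averaging for a fully coupled piecewise deterministic Markov process in infinite dimensions}, Adv. in Appl. Probab. \textbf{44} (2012). arXiv:1109.6581.

\bibitem{Helson}
P.~Helson, \emph{A new stochastic STDP rule in a neural network model}, preprint. arXiv:1706.00364.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{Kurtz}
T.~G. Kurtz, \emph{Averaging for martingale problems and stochastic approximation}, in Applied Stochastic Analysis, Lect. Notes Control Inf. Sci. \textbf{177}, Springer, 1992, 186--209.

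\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie, \emph{Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes}, Adv. in Appl. Probab. \textbf{25} (1993), 518--548.

\bibitem{RVmodel}
Ph.~Robert and G.~Vignoud, \emph{Stochastic models of neural synaptic plasticity}, SIAM J. Appl. Math. \textbf{81} (2021), 1821--1846. arXiv:2010.08195.

\bibitem{RVproof}
Ph.~Robert and G.~Vignoud, \emph{Averaging principles for Markovian models of plasticity}, J. Stat. Phys. \textbf{183} (2021), article 47. arXiv:2010.08790.

\bibitem{RVscaling}
Ph.~Robert and G.~Vignoud, \emph{Stochastic models of neural plasticity: a scaling approach}, SIAM J. Appl. Math. \textbf{81} (2021). arXiv:2106.04845.

\end{thebibliography}

\end{document}
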